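\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\DI}{\mathsf{DI}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1\ }}
\newcommand{\subhead}[1]{\smallskip\noindent{\em #1\ }}

\title{Black-Box Simulation and Lifting for Similarity Graph Streams}
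\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the power of streaming algorithms on implicit similarity graphs in the node-arrival model. Previous work determined the passes and space needed for a few statistics, with a separate argument for each. Its general-purpose algorithms are \emph{black-box}: they store items and compare them, but never inspect their bits.

We show that, against a worst-case similarity function, \emph{every} graph problem has a black-box algorithm with the same number of passes and related space. First, for a Boolean similarity function on long items, any $k$-pass algorithm with $s$ words can be simulated by a $k$-pass black-box algorithm with $O(k^3s^2)$ words. Second, for an explicit similarity function on $O(\Delta\log n)$-bit items and all graphs of maximum degree $\Delta$, a $k$-pass simulation with $O(\sqrt{ksn})$ words exists. Thus, for constant $k$, sublinear space is achievable if and only if it is achievable by a black-box algorithm. Third, for a large class of statistics, including the diversity index and all degree moments, constant-pass space and constant-round query complexity have the same order. The last two results rest on a lifting theorem in which every input is shared by many gadgets.
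\end{abstract}

\section{Introduction}

A similarity graph has one node for each item of a data set, and it weights each pair of nodes by a similarity score. In a node-arrival stream only the items are presented, so the graph is never written down. Liu and Zhang~\cite{LZ26} asked which statistical tasks can be carried out in small space in this model, and they treated the diversity index, the degree moments, and two sampling problems. Zhang~\cite{Zha26} then made the samplers perfect. He also showed that the diversity index needs linear space in two passes, although $\widetilde O(\sqrt n)$ space suffices in three.

These results are proved one problem at a time, but they have a common feature. The algorithms only store items and compare them, while the lower bounds must exclude every way of hashing, truncating, or adding up items. Such operations do matter for particular similarity functions. Under equality, for example, the sketch of~\cite{AMS99} estimates the first degree moment in logarithmic space without storing any item. Is there a problem for which techniques of this kind give a large saving for all similarity functions? This paper shows that there is not. Whether a problem admits polylogarithmic space, or sublinear space, in a given constant number of passes is decided by a combinatorial game of keeping and discarding nodes.

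\head{Model and problems.}
A similarity function is a symmetric map $sim:\mathcal U\times\mathcal U\to[0,1]$ with $sim(x,x)=1$. A stream $(x_1,\ldots,x_n)$ defines a graph on $[n]$ in which $uv$ has weight $sim(x_u,x_v)$. An \emph{edge} is a pair of distinct nodes with nonzero weight. With $d_v=\sum_u sim(x_u,x_v)$, the degree moments are $M_p=\sum_v d_v^p$, and the diversity index is $\DI=M_{-1}$. An $L_{M_p}$-sampler returns $v$ with probability $d_v^p/M_p$, and $L_{\DI}$-sampling is the case $p=-1$.

A word has $b$ bits, and an item occupies $O(1)$ words. We use the usual information-theoretic conventions. Algorithms are non-uniform and have a free read-only random string. Only the memory carried from one item to the next is charged, and we assume it is at least one word. The output is computed from the final memory and refers to nodes by their positions. We write $x=a\pm e$ for $|x-a|\le e$, and logarithms have base $2$.

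\begin{definition}[Black-box algorithm]
A black-box algorithm keeps whole items and ordinary words in memory. It may store the arriving item, discard a stored item, and evaluate $sim$ on two items that it holds. It has no other access to items.
\end{definition}

The behavior of such an algorithm depends only on the graph, so it works for every similarity function.

\begin{definition}[Simulation]
We say that $\cA'$ \emph{$\delta$-simulates} $\cA$ on a class of graphs if the following holds for each $G$ in the class. There is a distribution on inputs of $\cA$, all having similarity graph $G$, such that the output of $\cA$ on a random input and the output of $\cA'$ on $G$ are within total variation distance $\delta$.
\end{definition}

Up to error $\delta$, a simulation preserves worst-case guarantees for decision, search, estimation, and sampling problems, with or without a promise on the graph. In particular, perfect samplers in the sense of~\cite{Zha26} remain perfect when $\delta$ is inverse polynomial.

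\head{Our results.}
We prove three general theorems and then apply them.

\head{Result 1: A quadratic simulation for all problems.}
There is a Boolean similarity function on $O(kn^2)$-bit items for which every $k$-pass algorithm with $s$ words is $2^{-n}$-simulated by a $k$-pass black-box algorithm with $O(k^3s^2)$ words (Theorem~\ref{thm:square}). No pass is added, and the space bound does not involve $n$.

\head{Result 2: An explicit function with short items.}
For graphs of maximum degree $\Delta$, where $1\le\Delta\le n$, we give an explicit similarity function on $O(\Delta\log n)$-bit items. By counting, items of $\Omega(\Delta\log(2n/\Delta))$ bits are needed just to represent these graphs. For this function, any multiparty blackboard protocol can be simulated, round for round, by one that reveals $O(1)$ nodes per word of communication (Theorem~\ref{thm:lift}). It follows that a $k$-pass algorithm with $s$ words has a $k$-pass black-box simulation with $O(\sqrt{ksn})$ words (Theorem~\ref{thm:sqrt}).

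\head{Result 3: Streaming space equals query complexity.}
Call a statistic \emph{stable} if it barely changes when we randomly color the nodes with many colors and delete the monochromatic edges. Examples are $\DI$, all $M_p$, subgraph counts, and maximum matching size. For a stable statistic and constant accuracy, $k$ passes and $s$ words give $O(ks)$ neighborhood queries in $O(k)$ rounds. Conversely, $q$ queries in $r$ rounds give $O(q)$ words and $2r$ passes (Theorem~\ref{thm:stable}).

\smallskip
As one application, we recover the dependence on $n$ in the lower bounds of~\cite{LZ26,Zha26} by a single short argument, now in words rather than bits. For instance, two-pass $\DI$ estimation and two-pass $L_{\DI}$-sampling need $\Omega(nb)$ bits for every $b\ge C\log n$, so storing the entire stream is optimal. The bounds in~\cite{Zha26} were $\Omega(n)$ and $\Omega(n/\log^2n)$ bits, respectively.

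The results have limitations. The simulations do not preserve running time, and the function in Result~1 is not explicit. We do not know whether the loss in Results~1 and~2 can be made linear for all problems. Finally, the general equivalences need words long enough to represent the graphs in question. For dense graphs with $O(\log n)$-bit items, they apply only through reductions such as those in Section~\ref{sec:apps}.

\head{Related work.}
Four lines of work are close to ours.

\subhead{Similarity graphs and metric streams.}
Besides~\cite{LZ26,Zha26}, the node-arrival model has been used for correlation clustering~\cite{LVZ26}. In general metric streams, some lower bounds count stored points~\cite{CSS16} or hide the metric behind an oracle~\cite{JPW25}, while others allow a public metric~\cite{KPSS25}. Giving distinct points distance $2-sim$ defines a metric. So our theorems relate the first and last of these models for insertion-only streams with distances in $[1,2]$.

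\subhead{Lifting theorems.}
Query-to-communication lifting goes back to Raz and McKenzie~\cite{RM99}. Its randomized form is due to G\"o\"os, Pitassi and Watson~\cite{GPW17}, building on the notion of density in~\cite{GLM16}. We use their density-restoring partition. Lemma~\ref{lem:safe} adapts the treatment of dangerous values by Chattopadhyay et al.~\cite{CFK21}. In those theorems each input block feeds one gadget. Here it feeds $n-1$ gadgets, and a query reveals a whole neighborhood. Our explicit gadget is the norm graph of Koll\'ar, R\'onyai and Szab\'o~\cite{KRS96}.

\subhead{Pebbling and information.}
Reductions to pebbling are known in cryptography for fixed dependency graphs and a random oracle~\cite{DNW05,AS15}. In our setting the similarity function is public, the input can be reread, and the pairs worth comparing depend on the data. Our heavy nodes come from a pointwise form of the chain rule, in the spirit of the information measures of~\cite{BGW20,BGL24}. Lemma~\ref{lem:tables} is a variant of the fact that a random function is a two-source non-malleable extractor~\cite{CG14}.

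\subhead{Streams and queries.}
For edge streams, Fei, Minzer and Wang~\cite{FMW26} turn query lower bounds for constraint satisfaction into multi-pass lower bounds. Their results concern a different input model and specific hard distributions.

\head{Roadmap.}
Section~\ref{sec:square} proves the quadratic simulation, and Section~\ref{sec:lift} proves the lifting theorem. Section~\ref{sec:conseq} derives the equivalences in Results~2 and~3. Section~\ref{sec:apps} contains the applications. Standard tools are collected in Appendix~\ref{sec:prelim}.

\section{A Quadratic Simulation for All Problems}
\label{sec:square}

In this section we prove the following theorem. We set $K=2^b$.

\begin{theorem}
\label{thm:square}
Let $n\ge2$, $k\ge1$, and $b\ge50kn^2$. There is a Boolean similarity function on $[n]\times[K]$ with the following property. Every $k$-pass algorithm for this function that uses $s$ words and outputs at most $n^2$ bits is $2^{-n}$-simulated, on all unweighted graphs, by a $k$-pass black-box algorithm with $O(k^3s^2)$ words.
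\end{theorem}

\subsection{Proof Overview}

An algorithm can keep an item in disguise. The sum $x_1+x_{100}$ reveals neither summand, yet it yields $x_{100}$ as soon as $x_1$ is read again. We therefore call a node \emph{heavy} if the memory reveals much about it \emph{given the earlier items}. Only $O(ks)$ nodes are heavy at any time.

Storing the heavy nodes does not suffice. To decide when a node $v$ stops being heavy, one needs the memory states just before and after $v$ arrived. This decision could depend on similarities that the simulator never saw. So the simulator also keeps the nodes that were heavy at those two moments, which squares the space. We show that this single additional level is enough. If two nodes were never compared, then all decisions can be made by a two-party protocol that separates them and reveals little about either. A random similarity function hides their similarity from every such protocol.

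\subsection{The Similarity Function}

For each $u<v$ fix a table $g_{uv}:[K]^2\to\{\pm1\}$. Items $(u,a)$ and $(v,a')$ are similar if and only if $g_{uv}(a,a')=-1$. Distinct items with the same first coordinate are dissimilar. For $x\in[K]^n$, let $G(x)$ be the graph of the stream $((1,x_1),\ldots,(n,x_n))$. For a set $E$ of pairs, put $\chi_E(G)=(-1)^{|E\cap E(G)|}$. Thus $\chi_E(G(x))=\prod_{uv\in E}g_{uv}(x_u,x_v)$.

\begin{lemma}
\label{lem:tables}
The tables can be chosen so that the following holds for all $i<j$ and all $E$ containing $ij$. Let $\mu$ and $\mu'$ be nonnegative measures on the values of $x_{<j}$ and $x_{\ge j}$, with $\mu(x_i=a)\le\theta$ and $\mu'(x_j=a)\le\theta'$ for every $a$. Then
$$\Bigl|\sum_x\mu(x_{<j})\,\mu'(x_{\ge j})\,\chi_E(G(x))\Bigr|\le\theta\theta'K^{1.6}.$$
\end{lemma}

\begin{proof}
The measure $\mu/\theta$ is a convex combination of indicators of sets $A$ whose members have distinct coordinates $x_i$. Likewise, $\mu'/\theta'$ is a convex combination of indicators of sets $A'$ whose members have distinct coordinates $x_j$. So it suffices to bound the sum over each such $A\times A'$ by $K^{1.6}$.

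Choose the tables uniformly at random and condition on all of them except $g_{ij}$. The sum consists of at most $K^2$ independent uniform signs. By Hoeffding's inequality, its absolute value exceeds $K^{1.6}$ with probability at most $2\exp(-K^{1.2}/2)$. There are at most $n^22^{n^2}(K^n+1)^{2K}$ choices of $(i,j,E,A,A')$. Since $K\ge2^{50n^2}$, a union bound applies.
\end{proof}

\subsection{Heavy Nodes}

From now on $x$ is uniform in $[K]^n$. A \emph{one-pass program} goes through states $m_0,\ldots,m_n$, where $m_0$ is fixed and $m_t$ is a function of $(t,m_{t-1},x_t)$. Let $P_{v,t}(m,m')$ be the probability of moving from state $m$ at time $v$ to state $m'$ at time $t$. Node $v$ is \emph{heavy at time} $t\ge v$ if
$$P_{v,t}(m_v,m_t)>K^{0.1}\,P_{v-1,t}(m_{v-1},m_t).$$
This depends only on $m_{v-1}$, $m_v$, and $m_t$. Let $F_t$ be the set of nodes $v\le t$ that are heavy at all times in $[v,t]$. Then $F_0=\emptyset$ and $F_t\subseteq F_{t-1}\cup\{t\}$.

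\begin{lemma}
\label{lem:heavy}
\begin{enumerate}
\item[(a)] If the program has at most $K^\sigma$ states at time $t$, then $\Pr[|F_t|\ge h]\le2^nK^{\sigma-0.1h}$.
\item[(b)] Fix $m_{v-1}$. Let $t\ge v$, and let $Z$ be an event determined by $m_t,\ldots,m_n$. For every $a$,
$$\Pr[x_v=a,\ v\text{ is not heavy at time }t,\ Z]\le K^{-0.9}\,\Pr[Z].$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a state $m'$. We have $\E[P_{v,t}(m_v,m')\mid x_{<v}]=P_{v-1,t}(m_{v-1},m')$. By Markov's inequality, given $x_{<v}$, the event $P_{v,t}(m_v,m')>K^{0.1}P_{v-1,t}(m_{v-1},m')$ has probability at most $K^{-0.1}$. The event is determined by $x_{\le v}$, so it holds for $h$ prescribed nodes with probability at most $K^{-0.1h}$. Take a union bound over $m'$ and the set of nodes.

(b) The value $a$ determines $m_v$. The left side is $K^{-1}\sum_{m'}P_{v,t}(m_v,m')\Pr[Z\mid m_t=m']$, summed over those $m'$ for which $v$ is not heavy. Bounding each $P_{v,t}(m_v,m')$ by $K^{0.1}P_{v-1,t}(m_{v-1},m')$ gives the claim.
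\end{proof}

\subsection{The Simulation}

\noindent{\bf The algorithm.\ }
Let $\cA$ be the given algorithm. We fix its random string, simulate the resulting deterministic algorithm, and average at the end.

Let $\beta_0$ be the initial state of $\cA$. Given guesses $\beta_1,\beta_2,\ldots$ for its states at the ends of the passes, let $\cB_r$ be the one-pass program that runs passes $1,\ldots,r$ side by side, starting pass $r'$ from $\beta_{r'-1}$. It depends only on $\beta_1,\ldots,\beta_{r-1}$ and has at most $K^{ks}$ states at each time. The program $\cB_0$ has one state, so it has no heavy nodes. The guesses $\beta_1,\ldots,\beta_r$ are \emph{correct} if $\cB_r$ ends in state $(\beta_1,\ldots,\beta_r)$. For each $x$ and $r$, exactly one sequence of guesses is correct.

Let $F^r_t$ be the set $F_t$ of $\cB_r$ under the correct guesses, and let $f=30ks$. Lemma~\ref{lem:heavy}(a) and a union bound over at most $K^{ks}$ guesses give
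\begin{equation}
\label{eq:overflow}
\Pr[|F^r_t|>f]\le2^nK^{2ks-3ks}\le2^n/K.
\end{equation}

The \emph{trace} of $x$ is the sequence $F^1_1,\ldots,F^1_n,F^2_1,\ldots,F^k_n$, with the output of $\cA$ attached to the last entry. From the trace define
$$T^r_t=\{t\}\cup\{v-1,v:\ v\in F^1_t\cup\cdots\cup F^r_t\},\qquad
H^r_t=F^{r-1}_n\cup\bigcup_{u\in T^r_t}F^r_u.$$
We have $T^r_t\subseteq T^r_{t-1}\cup\{t\}$, and hence $H^r_t\subseteq H^r_{t-1}\cup\{t\}$. Also $H^r_0=F^{r-1}_n\subseteq H^{r-1}_n$ for $r\ge2$, and $H^1_0=\emptyset$. So a streaming algorithm can hold exactly the items in $H^r_t$ after step $t$ of pass $r$.

For a prefix $\tau$ of a trace, let $\Pr[\tau\mid G]$ be the probability that the trace of $x$ begins with $\tau$, given $G(x)=G$. We show below that every $G$ has positive probability. Algorithm~\ref{alg:square} generates a trace one entry at a time.

\begin{algorithm}[ht]
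\caption{Step $t$ of pass $r$ of the black-box simulation}
\label{alg:square}
\DontPrintSemicolon
\KwIn{the items in $H^r_{t-1}$, and the prefix $\tau$ generated so far}
Compare item $t$ with all stored items. Let $G^\circ$ consist of all edges found so far.\;
Extend $\tau$ by one entry, choosing $\tau'$ with probability $\Pr[\tau'\mid G^\circ]/\Pr[\tau\mid G^\circ]$.\;
Give up if the denominator is zero or the new set $F^r_t$ has more than $f$ nodes.\;
Keep the items in $H^r_t$. After the last step, return the output recorded in the trace.\;
\end{algorithm}

The algorithm stores at most $(2kf+2)f=O(k^3s^2)$ items. The trace and $G^\circ$ take $O(kn^2)$ bits, which is $O(1)$ words.

\head{The analysis.}
Let $\cK(\tau)$ be the set of pairs compared during the steps that generate $\tau$. Let $\one_\tau$ indicate that the trace of $x$ begins with $\tau$.

\begin{lemma}
\label{lem:hidden}
For every prefix $\tau$ and every $E\not\subseteq\cK(\tau)$, we have $|\E[\one_\tau\,\chi_E(G(x))]|\le K^{-0.2}$.
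\end{lemma}

\begin{proof}
Choose $ij\in E\setminus\cK(\tau)$ with $i<j$. We prove the bound for each fixed value of $x_{<i}$. Write $y=(x_i,\ldots,x_{j-1})$ and $z=(x_j,\ldots,x_n)$. Let $p$ and $q$ be the numbers of times that $i$ and $j$ arrive during $\tau$, so that $q\in\{p-1,p\}$. Because the pair was never compared,
\begin{equation}
\label{eq:notheld}
i\notin H^q_{j-1}\ \text{ if }q\ge1,\qquad\qquad j\notin F^{p-1}_n\ \text{ if }p\ge2.
\end{equation}

Let $T=T^q_{j-1}$, as read from $\tau$. Consider guesses $\beta=(\beta_1,\ldots,\beta_{p-1})$ and a list $\omega=(\omega_u)_{u\in T}$ of states of $\cB_q$. Let $C_\beta$ be the event that $\beta$ is correct. Let $Z_{\beta,\omega}$ be the event that $\cB_q$, run with guesses $\beta$, is in state $\omega_u$ at every time $u\in T$. The events $C_\beta\cap Z_{\beta,\omega}$ partition the values of $(y,z)$.

\subhead{Rectangles.}
We claim that $\{\one_\tau=1\}\cap C_\beta\cap Z_{\beta,\omega}$ is a product set $A\times A'$. Let $A$ be the set of $y$ for which $Z_{\beta,\omega}$ holds and the sets $F^r_t$, computed with guesses $\beta$, agree with all entries of $\tau$ having $r\le p$ and $t<j$. For $y\in A$, the remaining conditions depend only on $z$ and the fixed data:
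\begin{itemize}
\item The states of $\cB_1,\ldots,\cB_q$ at times $t\ge j$ follow from $\omega_{j-1}$ and $z$. These determine $C_\beta$, since $p-1\le q$. They also determine the output if $\tau$ is complete.
\item For $r\le q$ and $t\ge j$, each candidate $v<j$ for $F^r_t$ lies in $F^r_{j-1}$. The states at times $v-1$ and $v$ are then listed in $\omega$. So $F^r_t$ is determined as well.
\item If $\tau$ has entries from pass $p+1$, then $q=p$ and these entries have $t<i$. They are determined by $x_{<i}$, by $\beta$, and by the state at the end of pass $p$, which we have already obtained.
\end{itemize}
Let $A'$ be the set of $z$ that satisfy these conditions.

\subhead{The marginal of $x_i$.}
Put $\alpha=\Pr[Z_{\beta,\omega}]$. We claim that $\Pr[x_i=a,\ y\in A]\le K^{-0.9}\alpha$ for all $a$. This is clear if $q=0$, since then $\alpha=1$. Otherwise let $u$ be the least element of $T$ with $u\ge i$. By~\eqref{eq:notheld}, $i\notin F^q_u$. So $\tau$ specifies a time $t\in[i,u]$ at which $i$ is not heavy for $\cB_q$, and this holds for all $y\in A$. The states before time $i$ are fixed, and $T$ has no element in $[i,u)$. Hence $Z_{\beta,\omega}$ is determined by the states from time $t$ on, and Lemma~\ref{lem:heavy}(b) applies.

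\subhead{The marginal of $x_j$.}
If $p\le1$, put $\alpha'=1$. Otherwise let $\alpha'$ be the probability that $\cB_{p-1}$, started at time $j-1$ from the state recorded in $\omega_{j-1}$, ends in state $\beta$. In the latter case, \eqref{eq:notheld} shows that $\tau$ specifies a time at which $j$ is not heavy for $\cB_{p-1}$, and Lemma~\ref{lem:heavy}(b) applies again. In both cases $\Pr[x_j=a,\ z\in A']\le K^{-0.9}\alpha'$ for all $a$.

\smallskip
By Lemma~\ref{lem:tables}, the rectangle $A\times A'$ contributes at most $K^{1.6-1.8}\alpha\alpha'$ in absolute value. Finally, $\alpha\alpha'=\Pr[C_\beta\cap Z_{\beta,\omega}]$, and these probabilities sum to one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Let $N=\binom n2$ and $\zeta=2^NK^{-0.2}\le2^{-9kn^2}$. Fourier inversion and Lemma~\ref{lem:hidden} give
$$2^N\,\Pr[\one_\tau=1,\ G(x)=G]=\sum_E\chi_E(G)\,\E[\one_\tau\chi_E(G(x))]=\phi_\tau(G)\pm\zeta,$$
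where $\phi_\tau$ is the part of the sum with $E\subseteq\cK(\tau)$. The empty prefix gives $2^N\Pr[G(x)=G]=1\pm\zeta$. Hence $\Pr[\tau\mid G]=\phi_\tau(G)\pm2\zeta$. If $G$ and $G^\circ$ agree on $\cK(\tau)$, then $\phi_\tau(G)=\phi_\tau(G^\circ)$, and so
\begin{equation}
\label{eq:local}
|\Pr[\tau\mid G]-\Pr[\tau\mid G^\circ]|\le4\zeta.
\end{equation}

Fix $G$, and let $\tau$ be a prefix with $e$ entries whose sets all have size at most $f$. We claim that the simulation generates $\tau$ with probability $\Pr[\tau\mid G]\pm8e\zeta$. For the induction step from $\tau$ to $\tau'$, note that $G^\circ$ agrees with $G$ on $\cK(\tau')\supseteq\cK(\tau)$. Apply~\eqref{eq:local} to $\tau$, multiply by the transition probability, which is at most one, and apply~\eqref{eq:local} to $\tau'$.

There are at most $2^{3kn^2}$ complete traces. By~\eqref{eq:overflow}, the trace contains a set larger than $f$ with probability at most $2^{N+1}kn2^n/K$, given $G(x)=G$. So the output of the simulation and the output of $\cA$ on a uniform $x$ with $G(x)=G$ are within total variation distance
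$$8kn\zeta\,2^{3kn^2}+2^{N+1}kn2^n/K\le2^{-n}.\qedhere$$
\end{proof}

\section{A Lifting Theorem with Short Items}
\label{sec:lift}

We now turn to an explicit similarity function. Fix a constant $c\ge1$, a set $\Lambda\subset(0,1]$ of at most $n^c$ weights, and a bound $1\le\Delta\le n$, where $n\ge2$. Let $\cG_{n,\Delta}$ be the class of graphs on $[n]$ with edge weights in $\Lambda$ and at most $\Delta$ edges at each node.

Let $\ell$ be the least integer with $2^\ell-1\ge4n^{2c+2}$, and set $Q=2^\ell-1$ and $D=\Delta+1$. The word length $b$ may be any multiple of $\ell$ with $b\ge3000D\ell$. In particular, we may take $b=O(\Delta\log n)$. Put
$$K=2^b,\qquad R=Q^{3D},\qquad\eta=2K^{-0.03}.$$
Then $n$, $b$, and $R$ are all at most $K^{0.001}$.

Let $\F$ be the field with $K$ elements. The norm $N(x)=x^{(K-1)/Q}$ maps $\F^*$ onto its subgroup $\Gamma$ of order $Q$. Choose distinct elements $\gamma_\lambda\in\Gamma$ for $\lambda\in\Lambda$.

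\begin{definition}[Norm similarity]
For distinct $x,y\in\F$, let $sim^*(x,y)=\lambda$ if $N(x+y)=\gamma_\lambda$, and let $sim^*(x,y)=0$ if there is no such $\lambda$. Let $sim^*(x,x)=1$.
\end{definition}

\begin{definition}[Protocols]
Partition $[n]$ into blocks $V_1,\ldots,V_B$. In each of $k$ rounds, players $1,\ldots,B$ take turns writing on a blackboard. They share a random string, and the output is a function of the blackboard and this string.
\begin{itemize}
\item In a \emph{$(k,S)$-protocol}, player $a$ holds items $(x_v)_{v\in V_a}$ from $\F$ and writes $S\ge1$ bits per turn.
\item In a \emph{pin protocol}, the input is a graph $G$. At each turn, player $a$ sees $G[V_a]$ and the weighted edges between $V_a$ and all nodes pinned so far. The player then writes a message and \emph{pins} some nodes of $V_a$.
\end{itemize}
\end{definition}

\begin{theorem}
\label{thm:lift}
For the function $sim^*$, every $(k,S)$-protocol $\cP$ is $n^{-c}$-simulated on $\cG_{n,\Delta}$ by a $k$-round pin protocol with the same blocks. The pin protocol always pins at most $150kBS/b$ nodes and writes $O(kBS)$ bits.
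\end{theorem}

\subsection{Proof Overview}

The players invent items that realize $G$. Each keeps a set of candidates for the items of its own block. When the messages have revealed too much about some items, their owner fixes them and pins the corresponding nodes. The other players then restrict their candidates to agree with the edges at these nodes.

The difficulty is that one pinned node constrains many items at once. We show that, for typical pinned items, all these constraints hold with almost exactly the expected probability. They also leave the other candidates well spread. This implies that the invented items are almost uniformly distributed among all realizations of $G$.

\subsection{Properties of the Norm Similarity}

Choose distinct $\theta_1,\ldots,\theta_n\in\Gamma$, and let $L_v=\{x:N(x)=\theta_v\}$. These sets are disjoint and avoid $0$. A \emph{labeling} of $U\subseteq[n]$ is an element of $\prod_{v\in U}L_v$. It \emph{satisfies} an edge $e=uv$ of weight $\lambda$ if $N(x_u+x_v)=\gamma_\lambda$, and we write $\gamma_e$ for this $\gamma_\lambda$. Let $\Hom(H)$ be the set of labelings that satisfy all edges of $H$, and let $\mu_H$ be the uniform distribution on it. A random labeling $X$ is \emph{$\delta$-dense} on $U$ if
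$$\Pr[X_I=\alpha]\le K^{-\delta|I|}\qquad\text{for all }I\subseteq U\text{ and all }\alpha.$$

For $\gamma\in\Gamma$, let $\psi_\gamma(z)=Q\cdot\one[N(z)=\gamma]-1$ for $z\ne0$, and let $\psi_\gamma(0)=0$.

\begin{lemma}
\label{lem:weil}
If some $y_i$ occurs exactly once among $y_1,\ldots,y_d\in\F$, then for all $\gamma_1,\ldots,\gamma_d\in\Gamma$,
$$\Bigl|\E_{x\in\F}\prod_{j=1}^d\psi_{\gamma_j}(x+y_j)\Bigr|\le dQ^dK^{-1/2}.$$
\end{lemma}

\begin{proof}
Let $\chi$ be a multiplicative character of order $Q$. It has the same kernel as $N$. So if $N(z_\gamma)=\gamma$, then $\psi_\gamma(z)=\sum_{a=1}^{Q-1}\chi((z/z_\gamma)^a)$. The product expands into at most $Q^d$ terms. Each is a unit multiple of $\chi(\prod_j(x+y_j)^{a_j})$ with $1\le a_j<Q$. The root $y_i$ has multiplicity $a_i$, so this polynomial is not a $Q$-th power. Apply Lemma~\ref{lem:weilbound}.
\end{proof}

\begin{lemma}
\label{lem:count}
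Let $H$ be a weighted graph on $U\subseteq[n]$ with maximum degree at most $D$. Then
$$|\Hom(H)|=(1\pm\eta)^{|U|}\,(K/Q)^{|U|}\,Q^{-|E(H)|},$$
and $\mu_H$ is $0.99$-dense. For $G\in\cG_{n,\Delta}$, a labeling drawn from $\mu_G$ has similarity graph exactly $G$ with probability at least $1-n^{-c}/4$.
\end{lemma}

\begin{proof}
Label the nodes one at a time, in any order. A node with $d$ labeled neighbors must satisfy $d+1$ equations $N(x+y_i)=\gamma_i$, where $y_0=0,y_1,\ldots,y_d$ are distinct. The product $\prod_i(1+\psi_{\gamma_i}(x+y_i))$ is $Q^{d+1}$ times the indicator of a solution, except at the $d+1$ points $y_i$, where it lies in $[0,Q^d]$. Expanding it and using Lemma~\ref{lem:weil}, we find $(1\pm R^2K^{-1/2})KQ^{-d-1}$ solutions. Since $R^2K^{-1/2}\le\eta$, the count follows.

Labeling a nonempty set $I$ first gives
$$\mu_H[x_I=\alpha]\le\Bigl(\frac{1+\eta}{1-\eta}\Bigr)^n\Bigl(\frac{Q^{D+1}}K\Bigr)^{|I|}\le(R/K)^{|I|}\le K^{-0.99|I|}.$$
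Finally, compare the counts for $G$ and for $G$ with one more weighted edge. That edge is satisfied under $\mu_G$ with probability at most $2/Q$. A union bound over $\binom n2|\Lambda|$ choices gives the last claim.
\end{proof}

For the next two lemmas fix $G\in\cG_{n,\Delta}$ and disjoint sets $U,U'\subseteq[n]$. For a set $F$ of edges of $G$ between $U$ and $U'$, let $\nu(F)$ be the size of its largest matching, and let
$$\psi_F(x,y)=\prod_{uv\in F}\psi_{\gamma_{uv}}(x_u+y_v).$$

\begin{lemma}
\label{lem:disc}
Let $X$ and $Y$ be independent $0.9$-dense labelings of $U$ and $U'$. For all functions $h,h'$ with values in $[-1,1]$,
$$|\E[h(X)h'(Y)\psi_F(X,Y)]|\le K^{-0.07\nu(F)}.$$
\end{lemma}

\begin{proof}
Write $\nu=\nu(F)$. By K\"onig's theorem, $F$ has a vertex cover $C\cup C'$ of size $\nu$, with $C\subseteq U$ and $C'\subseteq U'$. A maximum matching gives distinct partners $m(u)\in U'\setminus C'$ to the nodes $u\in C$. By symmetry assume $|C|\ge\nu/2$.

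Let $F_1$ consist of the edges of $F$ that avoid $C'$. All of them meet $C$. The product over the other edges is bounded by $Q^{D|C'|}$ and depends on $Y$ only through $Y_{C'}$. So the expectation is at most $Q^{D|C'|}\sum_\beta\E|T_\beta(X_C)|$ in absolute value, where
$$T_\beta(x)=\E\bigl[\one[Y_{C'}=\beta]\,h'(Y)\,\psi_{F_1}(x,Y)\bigr]\qquad(x\in\F^C).$$
By Cauchy--Schwarz and the density of $X$,
$$\Bigl(\sum_\beta\E|T_\beta(X_C)|\Bigr)^2\le K^{|C'|+0.1|C|}\sum_\beta\E_{x\in\F^C}T_\beta(x)^2.$$
With an independent copy $Y'$ of $Y$, the last sum is at most
$$\E\Bigl[\one[Y_{C'}=Y'_{C'}]\prod_{u\in C}\Bigl|\E_{x_u\in\F}\prod_{v:\,uv\in F_1}\psi_{\gamma_{uv}}(x_u+Y_v)\,\psi_{\gamma_{uv}}(x_u+Y'_v)\Bigr|\Bigr].$$

The factor for $u$ is always at most $Q^{2D}\le R/2$. If $Y_{m(u)}\ne Y'_{m(u)}$, then $Y_{m(u)}$ occurs only once in this factor, because the sets $L_v$ are disjoint. Lemma~\ref{lem:weil} then bounds the factor by $(R/2)K^{-1/2}$. For each $A\subseteq C$, the labelings $Y$ and $Y'$ agree on $C'\cup m(A)$ with probability at most $K^{-0.9(|C'|+|A|)}$. Splitting according to the set $A$ of nodes whose partners agree, we bound the sum by
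$$(R/2)^{|C|}\sum_{A\subseteq C}K^{-0.9(|C'|+|A|)-(|C|-|A|)/2}\le R^{|C|}K^{-0.9|C'|-|C|/2}.$$
Hence the square of the original expectation is at most $R^\nu K^{0.1\nu-|C|/2}\le K^{-0.14\nu}$.
\end{proof}

Let $Y$ be a $0.95$-dense labeling of $U'$. For $J\subseteq U$, let $E_J$ be the set of edges of $G$ between $J$ and $U'$. A labeling $x$ of $U$ is \emph{safe} for $Y$ if the following holds for every $J$. The pair $(x,Y)$ satisfies $E_J$ with probability $(1\pm\eta)Q^{-|E_J|}$, and $Y$ conditioned on this event is $0.9$-dense.

\begin{lemma}
\label{lem:safe}
A $0.9$-dense labeling $X$ of $U$ is safe for $Y$ with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
For $I\subseteq U'$ and a labeling $\alpha$ of $I$, put $a_{F,I,\alpha}(x)=\E[\one[Y_I=\alpha]\,\psi_F(x,Y)]$. Expanding the product of the terms $1+\psi$ gives
\begin{equation}
\label{eq:expand}
Q^{|E_J|}\,\Pr[Y_I=\alpha,\ (x,Y)\text{ satisfies }E_J]=\sum_{F\subseteq E_J}a_{F,I,\alpha}(x).
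\end{equation}
By choosing a vertex cover, we see that at most $(n2^D)^\nu$ sets $F$ have $\nu(F)=\nu$. Each of them has $|\psi_F|\le Q^{D\nu}$. Note that $n(2Q)^D\le R$.

Define
$$\Phi(x)=\sum_{I,\alpha}K^{|I|}\sum_{F:\ \nu(F)>40|I|}|a_{F,I,\alpha}(x)|,$$
where $I=\emptyset$ is included. Lemma~\ref{lem:disc}, with $h$ equal to the sign of $a_{F,I,\alpha}$, gives
$$\E\,\Phi(X)\le\sum_{i\ge0}(nK^2)^i\sum_{\nu>40i}K^{-0.06\nu}\le4K^{-0.06}=\eta^2.$$
So $\Phi(X)\le\eta$ with probability at least $1-\eta$. We show that every $x$ with $\Phi(x)\le\eta$ is safe.

For $I=\emptyset$, the term $F=\emptyset$ of~\eqref{eq:expand} is $1$, and the other terms contribute at most $\eta$ in absolute value. This proves the first requirement. For $I\ne\emptyset$, the terms with $\nu(F)\le40|I|$ contribute at most
$$\Pr[Y_I=\alpha]\sum_{\nu\le40|I|}R^\nu\le2K^{-0.91|I|},$$
and the others contribute at most $\eta K^{-|I|}$. The conditional probability of $Y_I=\alpha$ is therefore at most $3K^{-0.91|I|}/(1-\eta)\le K^{-0.9|I|}$.
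\end{proof}

\subsection{Proof of Theorem~\ref{thm:lift}}

Suppose first that $kB>nb$. The players can then pin every node in the first round and write down all edges, using $O(nb)$ bits. The output is obtained by sampling an input with graph $G$ and running $\cP$. So assume $kB\le nb$. By averaging, we may also assume that $\cP$ is deterministic.

\head{The algorithm.}
Player $a$ maintains a set $\cX_a$ of labelings of $V_a$, initially $\Hom(G[V_a])$. Each turn follows Algorithm~\ref{alg:lift}. After $k$ rounds, the output is that of $\cP$ on the messages written.

\begin{algorithm}[ht]
\caption{Turn $t$, taken by player $a$}
\label{alg:lift}
\DontPrintSemicolon
Let $J$ be the set of nodes pinned by other players since the previous turn of player $a$, or since the start. Let $E_t$ be the set of edges between $J$ and the unpinned nodes of $V_a$.\;
Keep the members of $\cX_a$ that satisfy $E_t$ together with the announced labels of $J$. Let $p_t$ be the fraction kept.\;
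Abort unless $p_t=(1\pm\eta)Q^{-|E_t|}$ and the uniform distribution on $\cX_a$ is $0.9$-dense on the unpinned nodes.\;
Draw a fresh uniform $z\in\cX_a$. Write the next message of $\cP$ on input $z$, and keep the members of $\cX_a$ that give this message.\;
Apply Lemma~\ref{lem:restore} to $\cX_a$ on the unpinned nodes. Replace $\cX_a$ by the part containing $z$. Pin the set $I$ of this part and announce $z_I$.\;
\end{algorithm}

We also abort rather than pin more than $M=150kBS/b$ nodes. Thus the blackboard holds $O(kBS+Mb)=O(kBS)$ bits.

\head{The analysis.}
Consider an \emph{extended process} that has no limit on pins and has one extra round. In that round each player performs lines 1--3, draws a uniform $z\in\cX_a$, and pins all its remaining nodes with labels from $z$. The process has $T=(k+1)B\le2K^{0.002}$ turns. Put $\xi=K^{-0.02}$.

\begin{lemma}
\label{lem:abort}
The extended process aborts with probability at most $\xi$.
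\end{lemma}

\begin{proof}
Fix a turn $t$ of player $a$. Condition on everything up to the end of that player's previous turn, if there is one. Let $Y$ be uniform on $\cX_a$, restricted to the unpinned nodes. It is $0.95$-dense, by Lemma~\ref{lem:restore} or, initially, by Lemma~\ref{lem:count}.

Each other player moves at most once between that moment and turn $t$. Let $X$ be the concatenation of their draws $z$, restricted to the nodes that were unpinned before the draws. If an abort intervenes, complete $X$ with independent uniform labels. By line~3, each piece of $X$ is $0.9$-dense given the earlier pieces. So $X$ is $0.9$-dense.

The labels announced for $J$ are $X_J$. If $X$ is safe for $Y$, then turn $t$ does not abort. Lemma~\ref{lem:safe} and a union bound give abort probability at most $T\eta\le\xi$.
\end{proof}

\begin{lemma}
\label{lem:law}
A run of the extended process that does not abort ends with a labeling $x\in\Hom(G)$, and its messages are those of $\cP$ on $x$. Each $x$ arises with probability at most $(1+\xi)\mu_G(x)$.
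\end{lemma}

\begin{proof}
Let $uv$ be an edge between two blocks, with $u$ pinned before $v$. It belongs to exactly one set $E_t$, namely at the first turn of the owner of $v$ after $u$ is pinned. So all edges are satisfied. Since $x_{V_a}\in\cX_a$ at all times, $x$ determines all the messages and parts chosen.

Each random choice has probability equal to the factor by which it shrinks $\cX_a$. The only other shrinking is by the factors $p_t$, and every $\cX_a$ ends as a single labeling. Hence, if $x$ can arise, Lemma~\ref{lem:count} gives
$$\Pr[x]=\prod_t\frac1{p_t}\prod_a\frac1{|\Hom(G[V_a])|}
\le\frac{Q^{|E(G)|}(Q/K)^n}{(1-\eta)^{T+n}}
\le\frac{(1+\eta)^n}{(1-\eta)^{T+n}}\,\mu_G(x).$$
The last factor is at most $1+4\eta(T+2n)\le1+\xi$.
\end{proof}

\begin{lemma}
\label{lem:pins}
With probability at most $2K^{-0.01}$, the extended process does not abort and pins more than $M$ nodes in its first $k$ rounds.
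\end{lemma}

\begin{proof}
Let $h$ be a history of messages and parts for the first $k$ rounds, with no abort. Let $P(h)$ be its probability and $\Pi$ its set of pinned nodes. At turn $t$, let $q_t$ be the conditional probability of the message, and let $r_t$ be the quantity $r_i$ of Lemma~\ref{lem:restore} for the chosen part. Put $w(h)=\prod_tq_tr_t$. Lemma~\ref{lem:restore}(b) gives
$$P(h)\ge w(h)K^{-0.95|\Pi|}.$$
There are at most $2^S$ messages per turn. So Lemma~\ref{lem:restore}(c) and Cauchy--Schwarz give $\E[(q_tr_t)^{-1/2}]\le2^{S/2+1}$, conditionally on the past. Therefore $\sum_hP(h)w(h)^{-1/2}\le2^{1.5kBS}$.

Let $P^*(h)$ be the probability that $h$ occurs and the extra round does not abort. Clearly $P^*(h)\le P(h)$. The history fixes the labels on $\Pi$, so Lemmas~\ref{lem:law} and~\ref{lem:count} also give $P^*(h)\le2K^{-0.99|\Pi|}$. Taking the geometric mean,
$$P^*(h)\le2\,P(h)^{1/2}K^{-0.495|\Pi|}\le2\,P(h)\,w(h)^{-1/2}K^{-0.02|\Pi|}.$$
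If $|\Pi|>M$, then $|\Pi|\ge(M+1)/2$, and so $K^{-0.02|\Pi|}\le2^{-1.5kBS}K^{-0.01}$. Summing over such $h$ proves the lemma.
\end{proof}

By Lemmas~\ref{lem:abort}--\ref{lem:pins}, the output of the pin protocol is within total variation distance $2\xi+2K^{-0.01}\le n^{-c}/2$ of the output of $\cP$ on $x\sim\mu_G$. By Lemma~\ref{lem:count}, conditioning $x$ on having similarity graph exactly $G$ adds at most $n^{-c}/4$. This proves Theorem~\ref{thm:lift}.\qed

\section{Sublinear Space and Query Complexity}
\label{sec:conseq}

We keep the parameters of Section~\ref{sec:lift}. A $k$-pass algorithm with $s$ words gives a $(k,sb)$-protocol for any blocks: the players feed their items to the algorithm in turn and write down its memory. We use this first with contiguous blocks and then with random blocks.

\subsection{Sublinear Space Is Black-Box}

\begin{theorem}
\label{thm:sqrt}
Every $k$-pass algorithm for $sim^*$ with $s$ words is $n^{-c}$-simulated on $\cG_{n,\Delta}$ by a $k$-pass black-box algorithm with $O(\sqrt{ksn})$ words.
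\end{theorem}

\begin{proof}
If $ks\ge n$, store the whole stream. Otherwise split $[n]$ into $B=\lceil\sqrt{n/(ks)}\rceil$ intervals of length at most $\lceil n/B\rceil$, and take the pin protocol from Theorem~\ref{thm:lift}.

The black-box algorithm stores the blackboard, the pinned items, and the items of the current interval. At the end of an interval it can evaluate everything that the current player sees or saw earlier. It recovers the player's private state by replaying the player's earlier turns with the same random string. It then takes the next turn and discards the unpinned items. Each round takes one pass, and the space is $O(n/B+kBs)=O(\sqrt{ksn})$ words.
\end{proof}

Thus $sim^*$ is a hardest similarity function. For constant $k$, if a problem on $\cG_{n,\Delta}$ can be solved for $sim^*$ in $k$ passes and $o(n)$ words, then one black-box algorithm does the same for all similarity functions. The statement also holds with $n^{1-\Omega(1)}$ in place of $o(n)$.

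\subsection{Stable Statistics}

A \emph{neighborhood query} at $v$ returns all edges at $v$ with their weights. An $r$-round algorithm asks its queries in $r$ batches. For a coloring $\pi:[n]\to[B]$, let $G^\pi$ be $G$ with its monochromatic edges deleted.

\begin{lemma}
\label{lem:query}
Let $\cA$ be a $k$-pass algorithm for $sim^*$ with $s$ words, and fix $\pi$. There is a $kB$-round algorithm that makes at most $150kBs$ neighborhood queries to $G\in\cG_{n,\Delta}$ and $n^{-c}$-simulates $\cA$ on $G^\pi$, with the nodes ordered by color.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:lift} with the color classes as blocks, and run the pin protocol on $G^\pi$. The blocks contain no edges. So the players see only edges at pinned nodes, and we obtain these by querying the newly pinned nodes after each turn.
\end{proof}

Let $f$ be an isomorphism-invariant statistic. Fix an error scale $\rho$, either $\rho(G)=f(G)\ge0$ or $\rho(G)=n$. An \emph{$\eps$-estimator} returns $f(G)\pm\eps\rho(G)$ with probability at least $2/3$.

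\begin{definition}[Stability]
The statistic $f$ is \emph{stable} if for every $\eps>0$ there is $B=B(\eps)$ such that, for all $G$ and a uniform $\pi$, we have $f(G^\pi)=f(G)\pm\eps\rho(G)$ with probability at least $0.95$.
\end{definition}

\begin{theorem}
\label{thm:stable}
Let $f$ be stable, let $0<\eps\le1$, and let $n$ be sufficiently large. On $\cG_{n,\Delta}$:
\begin{enumerate}
\item[(a)] A $k$-pass $\eps$-estimator for $sim^*$ with $s$ words gives a $3\eps$-estimator with $O(kB(\eps)s)$ neighborhood queries in $kB(\eps)$ rounds.
\item[(b)] An $\eps$-estimator with $q$ neighborhood queries in $r$ rounds gives a $2r$-pass black-box $\eps$-estimator with $O(q)$ words.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Apply Lemma~\ref{lem:query} with a uniform $\pi$. The result is $f(G)\pm3\eps\rho(G)$ with probability at least $2/3-0.05-n^{-c}\ge0.6$. Take the median of a constant number of parallel copies.

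(b) For each batch, use one pass to collect the queried items and another to record their edges. A neighborhood takes $O(\Delta\log n)=O(b)$ bits.
\end{proof}

\begin{lemma}
\label{lem:examples}
The following statistics are stable with relative error: $M_p$ for each fixed real $p$, including $\DI$; the number of subgraphs isomorphic to a fixed graph; and the maximum weight of a matching, a cut, or a forest. The number of connected components and the maximum matching size are stable with $\rho=n$.
\end{lemma}

\begin{proof}
By Markov's inequality, it suffices to bound $\E|f(G^\pi)-f(G)|$ by $O(B^{-1/2})\rho(G)$. Each edge is deleted with probability $1/B$. The subgraph counts and the maxima cannot increase under deletions. The existing copies, or a fixed optimal solution, lose an $O(1/B)$ fraction of their value in expectation. The number of components increases by at most the number of edges deleted from a fixed spanning forest.

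For $M_p$, consider a node of degree $d\ge1$ and fix its color. Its degree becomes $d-Z\ge1$, where $Z$ is a sum of independent $[0,1]$ variables with $\E Z\le d/B$. If $Z\le d/2$, its contribution changes by $O_p(d^p\cdot Z/d)$. Otherwise it changes by at most $d^{p+|p|}$, and this case has probability at most $(2e/B)^{d/2}$ by Lemma~\ref{lem:tails}. For $B\ge4e$, the expected change is $O_p(B^{-1/2})\,d^p$. Sum over the nodes.
\end{proof}

When the blocks contain no edges to begin with, stability is not needed. This gives a tight two-party theorem for arbitrary functions of a matrix.

\begin{corollary}
Let $F$ be a partial Boolean function of an $n\times n$ Boolean matrix, with $n$ sufficiently large. Take $sim^*$ for $2n$ nodes, $\Delta=n$, and $\Lambda=\{1\}$. Give Alice $x\in\F^n$ and Bob $y\in\F^n$. The randomized communication complexity of $F\bigl((sim^*(x_u,y_v))_{u,v}\bigr)$ is $\Theta(bq)$, where $q$ is the randomized number of row and column queries needed to compute $F$.
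\end{corollary}

\begin{proof}
A query can be answered with $O(b+n)=O(b)$ bits. Conversely, a $C$-bit protocol can be padded to a $(C,1)$-protocol with two blocks. Theorem~\ref{thm:lift}, applied to bipartite graphs, gives $O(C/b)$ row and column queries. Constant repetition restores the error bound.
\end{proof}

\section{Applications}
\label{sec:apps}

\subsection{Diversity Index and Degree Moments}

By \emph{solving $\DI$} we mean either of two tasks: returning $(1\pm0.1)\DI$ with probability $2/3$, or sampling within total variation distance $0.05$ of the $L_{\DI}$ distribution. \emph{Solving $M_p$}, for a fixed $p>0$, is defined in the same way, with both errors equal to a sufficiently small constant depending on $p$.

\begin{theorem}
\label{thm:tight}
There is a constant $C$ such that, for every $b\ge C\log n$, each of the following bounds holds for some Boolean similarity function on $O(b)$-bit items.
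\begin{enumerate}
\item Solving $\DI$ in two passes requires $\Omega(nb)$ bits.
\item Solving $M_p$ in one pass requires $\Omega_p(nb)$ bits.
\item Solving $\DI$ in $k$ passes requires $\Omega(\sqrt n\,b/k)$ bits.
\item Solving $M_p$ in $k$ passes requires $\Omega_p(n^{p/(p+1)}b/k)$ bits.
\end{enumerate}
\end{theorem}

The first instance below is a simplification of the one in~\cite{Zha26}. We ignore rounding.

\begin{proof}
We use Theorem~\ref{thm:lift} with $\Delta=2$, $\Lambda=\{1\}$, and a \emph{hidden graph} with three blocks: $\{u_1,\ldots,u_m\}$, $\{v_1,\ldots,v_m\}$, and $\{w\}$. Each player turns each of its nodes into a prescribed number of stream items, called copies. A copy consists of the node's name, its label, and a serial number. Copies of different nodes are \emph{linked} if their labels are similar under $sim^*$. For each $z\in[m]$ we define two hidden graphs $H^0_z$ and $H^1_z$. Pairs of distinct items not mentioned below are dissimilar, and lower-order terms are omitted.

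\begin{enumerate}
\item Let $H^0_z=\{v_zw\}$ and $H^1_z=\{v_zw,u_zv_z\}$. Use one copy of each $u_i$ and $v_i$, and $2m$ copies of $w$, so $n=4m$. The $u$-copies and $w$-copies together form a clique. A $u$-copy and a $v$-copy are similar if linked. A $v$-copy and a $w$-copy are similar if not linked. The $u$-copies, the $w$-copies, and the $v_i$ with $i\ne z$ contribute $1/3$, $1/2$, and $1/2$ to $\DI$. Node $v_z$ has degree $1$ or $2$. So $\DI$ is $7/3$ or $11/6$, and $v_z$ is sampled with probability $3/7$ or $3/11$.

\item Let $H^0_z=\emptyset$ and $H^1_z=\{u_zw\}$. Use one copy of each $u_i$ and $m$ copies of $w$, so $n=2m$. Linked copies are similar. Then $M_p$ is $2m$ or at least $(1+2^p)m$. The set $\{u_i:i\ne z\}$ has sampling probability $1/2$ or at most $1/(1+2^p)$.

\item Let $H^0_z=\emptyset$ and $H^1_z=\{u_zv_z\}$. Use one copy of each $u_i$ and $m$ copies of each $v_i$, so $n=m^2+m$. All $v$-copies form a clique, and $u_i$ is similar to the copies of $v_i$ if they are not linked. Then $\DI$ is $2$ or $3$, and $u_z$ is sampled with probability $o(1)$ or $1/3$.

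\item Use the hidden graphs of case 3, with $d=n^{1/(p+1)}$ copies of each $u_i$ and $v_i$, so $m=n/(2d)$. Linked copies are similar. Then $M_p$ is $n$ or $3n$. The copies of $u_z$ and $v_z$ have total sampling probability $o(1)$ or $2/3$.
\end{enumerate}

In each case, an $S$-bit algorithm gives a pin protocol with $M=O(kS/b)$ pins. For every $z$, its outputs on $H^0_z$ and $H^1_z$ are at total variation distance $\Omega(1)$, where the constant may depend on $p$.

Fix the random string and run the pin protocol on the empty hidden graph. In case 1, stop after the second turn of player 1. Call $z$ \emph{touched} if $u_z$ or $v_z$ has been pinned. At most $M$ values are touched. For an untouched $z$, induction on the turns shows that no player sees an edge during these turns when the input is $H^0_z$ or $H^1_z$. Indeed, an edge can be exposed only by pinning $w$. In case 2 no turn follows that pin, and in case 1 the pin matters only to player 2, in round two. The remaining turns of case 1 belong to players 2 and 3, who do not see $u_zv_z$ because $u_z$ is not pinned.

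So the two outputs coincide for every untouched $z$. The average distance over $z$ is therefore at most $M/m$. This gives $S=\Omega(mb/k)$.
\end{proof}

\subsection{Lower Bounds from Sublinear Time}

A graph of maximum degree $\Delta$ is \emph{$\eps$-far} from a property if more than $\eps\Delta n$ edges must be changed to obtain it. We use three published query lower bounds. For suitable constants $\Delta$ and $\eps$, distinguishing graphs with a property from $\eps$-far graphs takes $\Omega(n)$ adjacency-list queries for $3$-colorability~\cite{BOT02}, and $\Omega(\sqrt n)$ for bipartiteness~\cite{GR02}. For every $\delta>0$ there is $\eps>0$ such that estimating the maximum matching size within $\eps n$ takes $\Omega(n^{2-\delta})$ adjacency-matrix queries~\cite{ABRR25}.

\begin{theorem}
For $sim^*$ and suitable constants $\Delta$ and $\eps$, testing in $k$ passes requires $\Omega(n/k)$ words for $3$-colorability and $\Omega(\sqrt n/k)$ words for bipartiteness. Here items have $O(\log n)$ bits. For every $\delta>0$ there is $\eps>0$ such that estimating the maximum matching size within $\eps n$ in $k$ passes requires $\Omega(n^{1-\delta}/k)$ words. Here items have $O(n\log n)$ bits.
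\end{theorem}

\begin{proof}
Both properties are preserved by deleting edges. With $B\ge20/\eps$ colors, Markov's inequality shows that an $\eps$-far graph remains $\eps/2$-far with probability at least $0.95$. By Lemma~\ref{lem:query} and constant repetition, a streaming $\eps/2$-tester gives an $\eps$-tester with $O(ks)$ neighborhood queries. Each of these costs $\Delta$ adjacency-list queries.

For matching, use Theorem~\ref{thm:stable}(a) and Lemma~\ref{lem:examples} with $\Delta=n$ and one third of the accuracy parameter of~\cite{ABRR25}. A neighborhood query costs at most $n$ adjacency-matrix queries.
\end{proof}

\begin{thebibliography}{ABRR25}

\bibitem[ABRR25]{ABRR25} A.~Azarmehr, S.~Behnezhad, M.~Roghani, and A.~Rubinstein. Tight pair query lower bounds for matching and earth mover's distance. arXiv:2510.16351, 2025.

\bibitem[AMS99]{AMS99} N.~Alon, Y.~Matias, and M.~Szegedy. The space complexity of approximating the frequency moments. {\em J. Comput. Syst. Sci.}, 58(1):137--147, 1999.

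\bibitem[AS15]{AS15} J.~Alwen and V.~Serbinenko. High parallel complexity graphs and memory-hard functions. In {\em STOC}, 2015.

\bibitem[BGL+24]{BGL24} M.~Braverman, S.~Garg, Q.~Li, S.~Wang, D.~P. Woodruff, and J.~Zhang. A new information complexity measure for multi-pass streaming with applications. In {\em STOC}, 2024.

\bibitem[BGW20]{BGW20} M.~Braverman, S.~Garg, and D.~P. Woodruff. The coin problem with applications to data streams. In {\em FOCS}, 2020.

\bibitem[BOT02]{BOT02} A.~Bogdanov, K.~Obata, and L.~Trevisan. A lower bound for testing 3-colorability in bounded-degree graphs. In {\em FOCS}, 2002.

\bibitem[CFK+21]{CFK21} A.~Chattopadhyay, Y.~Filmus, S.~Koroth, O.~Meir, and T.~Pitassi. Query-to-communication lifting using low-discrepancy gadgets. {\em SIAM J. Comput.}, 50(1), 2021.

\bibitem[CG14]{CG14} M.~Cheraghchi and V.~Guruswami. Non-malleable coding against bit-wise and split-state tampering. In {\em TCC}, 2014.

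\bibitem[CSS16]{CSS16} V.~Cohen-Addad, C.~Schwiegelshohn, and C.~Sohler. Diameter and $k$-center in sliding windows. In {\em ICALP}, 2016.

\bibitem[DNW05]{DNW05} C.~Dwork, M.~Naor, and H.~Wee. Pebbling and proofs of work. In {\em CRYPTO}, 2005.

\bibitem[FMW26]{FMW26} Y.~Fei, D.~Minzer, and S.~Wang. Near-optimal space lower bounds for streaming CSPs. arXiv:2604.01400, 2026.

\bibitem[GLM+16]{GLM16} M.~G\"o\"os, S.~Lovett, R.~Meka, T.~Watson, and D.~Zuckerman. Rectangles are nonnegative juntas. {\em SIAM J. Comput.}, 45(5), 2016.

\bibitem[GPW17]{GPW17} M.~G\"o\"os, T.~Pitassi, and T.~Watson. Query-to-communication lifting for BPP. In {\em FOCS}, 2017.

\bibitem[GR02]{GR02} O.~Goldreich and D.~Ron. Property testing in bounded degree graphs. {\em Algorithmica}, 32(2):302--343, 2002.

\bibitem[JPW25]{JPW25} S.~H.-C. Jiang, P.~Peng, and H.~Wang. Streaming Max-Cut in general metrics. arXiv:2510.04435, 2025.

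\bibitem[KPSW25]{KPSS25} S.~Khanna, A.~Padaki, K.~Singal, and E.~Waingarten. A polynomial space lower bound for diameter estimation in dynamic streams. arXiv:2510.04918, 2025.

\bibitem[KRS96]{KRS96} J.~Koll\'ar, L.~R\'onyai, and T.~Szab\'o. Norm-graphs and bipartite Tur\'an numbers. {\em Combinatorica}, 16(3):399--406, 1996.

\bibitem[LN97]{LN97} R.~Lidl and H.~Niederreiter. {\em Finite Fields}. Cambridge University Press, second edition, 1997.

\bibitem[LVZ26]{LVZ26} K.~Liu, S.~D. Villalobos, and Q.~Zhang. Estimating correlation clustering cost in node-arrival stream. arXiv:2605.07091, 2026.

\bibitem[LZ26]{LZ26} K.~Liu and Q.~Zhang. Statistics of similarity graphs in node-arrival streams. arXiv:2609.04505, 2026.

\bibitem[RM99]{RM99} R.~Raz and P.~McKenzie. Separation of the monotone NC hierarchy. {\em Combinatorica}, 19(3):403--435, 1999.

\bibitem[Zha26]{Zha26} Q.~Zhang. Optimal passes and perfect sampling for similarity graph statistics. arXiv:2609.35798, 2026.

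\end{thebibliography}

\appendix
\section{Preliminaries}
\label{sec:prelim}

\begin{lemma}[Weil's bound; {\cite[Theorem 5.41]{LN97}}]
\label{lem:weilbound}
Let $\chi$ be a multiplicative character of order $Q>1$ of a field $\F$ with $K$ elements, and set $\chi(0)=0$. Let $f\in\F[x]$ be monic of positive degree, with $d$ distinct roots in its splitting field. If $f$ is not a $Q$-th power, then $|\sum_{x\in\F}\chi(f(x))|\le(d-1)\sqrt K$.
\end{lemma}

\begin{lemma}[Hoeffding and Chernoff bounds]
\label{lem:tails}
A sum of $m$ independent uniform signs exceeds $t$ in absolute value with probability at most $2e^{-t^2/(2m)}$. If $Z$ is a sum of independent $[0,1]$ variables and $t>\E Z$, then $\Pr[Z\ge t]\le(e\,\E Z/t)^t$.
\end{lemma}

The last tool is the density-restoring partition of~\cite{GPW17}. We include a proof of the form used here.

\begin{lemma}
\label{lem:restore}
Let $\cX$ be a nonempty set of labelings of $W$. There are a partition $\cX^1,\cX^2,\ldots$ of $\cX$ and sets $I_i\subseteq W$ such that, with $r_i=\sum_{j\ge i}|\cX^j|/|\cX|$:
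\begin{enumerate}
\item[(a)] all members of $\cX^i$ agree on $I_i$, and a uniform member is $0.95$-dense on $W\setminus I_i$;
\item[(b)] $|\cX^i|/|\cX|\ge r_iK^{-0.95|I_i|}$;
\item[(c)] $\sum_i(|\cX^i|/|\cX|)\,r_i^{-1/2}\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
While labelings remain, choose a maximal set $I$ for which some value $\alpha$ is taken on $I$ by at least a $K^{-0.95|I|}$ fraction of them. The empty set always qualifies, and ties are broken by a fixed rule. Remove the labelings with $x_I=\alpha$ as the next part. This gives (b). A violation of density on a set $J\subseteq W\setminus I$ would make $I\cup J$ qualify, contradicting maximality. This gives (a). Finally, the sum in (c) equals $\sum_i(r_i-r_{i+1})r_i^{-1/2}\le\int_0^1z^{-1/2}\,dz=2$.
\end{proof}

\end{document}
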